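\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\esp}{{\mathbb E}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\plim}{\stackrel{\mathbb{P}}{\to}}
\newcommand{\ols}{\hat\theta_n^{\scriptscriptstyle OLS}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Limit Laws in a Transaction-Level Asset Price Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For a bivariate pure-jump model of asset prices, Aue, Hurvich and Soulier
  found the limit law of the log prices and, under weak fractional
  cointegration, that of the least-squares estimator of the cointegrating
  parameter. We derive both laws from elementary pathwise inequalities for the
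  trading times. The first follows from the triangle inequality, and the second
  from grouping the observations that fall between two consecutive trades. The
  argument does not use the assumption that the two assets trade independently.
  With one additional lemma, the trading times may also depend arbitrarily on
  the efficient shocks.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The recorded price of an asset moves only when the asset trades. News contained
in the trades of one asset therefore reaches the price of a related asset after
a random delay. \citet{HW} built this delay into a bivariate pure-jump model of
cointegrated log prices. They showed that the ordinary least-squares (OLS)
estimator of the cointegrating parameter is consistent, and they bounded its
rate of convergence.

Limit distributions were obtained by \citet{AHH} and, in the form considered
here, by \citet{AHS}, whom we cite as AHS. \citet{CHS} later studied drift in a
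related univariate model. AHS single out two questions: the limit law of the log
prices and that of the OLS estimator. Their Theorem~3.1 answers the first, and
their Theorem~3.2 answers the second under weak fractional cointegration. We
take this pair as their main result and prove both theorems in full. We do not
revisit their further results on inference, tapering, and strong or standard
cointegration. All numbering and comparisons refer to the arXiv text of AHS.

In both theorems the difficulty is a nested random index, namely the number of
trades of one asset up to the latest trade of the other. For the log prices, AHS
write this index as a product of three ratios. They apply two laws of large
numbers at random arguments, use Dini's theorem twice, and pass a
six-dimensional process through the composition map. We replace this analysis by
the one-line bound~\eqref{eq:triangle}: the error of the nested index is at most
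three times the largest error of the counting processes themselves.

For the OLS estimator one must also bound the shocks that have entered one price
but not yet the other. AHS invert the nested index, exchange the order of
summation, evaluate the forward recurrence time of one counting process at the
random points of the other, and condition twice. The second conditioning
requires the two counting processes to be independent. We use instead the fact
that different gaps between trades contain different shocks, together with
$2ab\le a^2+b^2$. There is no inversion, we condition once, and recurrence times
are needed only at the integers. The two counting processes can then be
dependent.

Some ingredients are borrowed. The decomposition~\eqref{eq:error} of the
cointegrating error, and the reduction to a sum of absolute remainders, are
those of AHS. Replacing a random index by a deterministic one through a modulus
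of continuity goes back to \citet{Anscombe}; see also
\citet[Section~17]{Billingsley}. The grid bound for monotone functions is the
usual proof of the Dini--P\'olya theorem, and Lemma~\ref{lem:blocks}(b) is a
discrete form of the calculation behind the inspection paradox.
Lemma~\ref{lem:dyadic}, which serves only for an extension, is a case of the
variational Rademacher--Menshov inequality of \citet{LL}.

Section~\ref{sec:model} sets out the model and the assumptions.
Section~\ref{sec:main} states the results for the log prices
(Subsection~\ref{sec:longrun}) and for the OLS estimator
(Subsection~\ref{sec:ols}). The proofs are in Section~\ref{sec:proofs}.

\section{Transaction level model}
\label{sec:model}

For $i=1,2$, Asset $i$ trades at times $0<t_{i,1}\le t_{i,2}\le\cdots$, with
ties allowed, and $N_i(t)<\infty$ counts its trades in $(0,t]$. Let
$L_i(t)=t_{i,N_i(t)}$ be the time of its latest trade, with $L_i(t)=0$ if
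$N_i(t)=0$. Let $A_i(t)=t_{i,N_i(t)+1}-t$ be the forward recurrence time. By
definition,
\begin{align}
  \label{eq:last}
  0\le L_i(t)\le t \; , \qquad N_i(L_i(t))=N_i(t) \; .
\end{align}
The $k$th trade of Asset $i$ carries an efficient shock $e_{i,k}$ and a
microstructure shock $\eta_{i,k}$. For real $x\ge0$, put
$S_i^e(x)=\sum_{1\le k\le x}e_{i,k}$ and
$S_i^\eta(x)=\sum_{1\le k\le x}\eta_{i,k}$. Given a cointegrating parameter
$\theta\ne0$, the log prices are
\begin{equation}
  \label{eq:model}
  \begin{aligned}
    y_1(t)&=S_1^e(N_1(t))+\theta\,S_2^e(N_2(L_1(t)))+S_1^\eta(N_1(t)) \; ,\\
    y_2(t)&=S_2^e(N_2(t))+\theta^{-1}S_1^e(N_1(L_2(t)))+S_2^\eta(N_2(t)) \; .
  \end{aligned}
\end{equation}
This is model (2.1)--(2.2) of AHS. We write $\plim$ for convergence in
probability and $\Rightarrow$ for weak convergence. For processes, the latter
takes place in $\mathcal D([0,\infty))$ with the $J_1$ topology.

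\begin{assumption}
  \label{as:lln}
  For $i=1,2$, $N_i(t)/t\plim\lambda_i\in(0,\infty)$ as $t\to\infty$.
\end{assumption}

\begin{assumption}
  \label{as:efficient}
  The sequences $\{e_{1,k}\}$ and $\{e_{2,k}\}$ are independent of each other.
  Each is i.i.d., with $\esp[e_{i,k}]=0$ and
  $\esp[e_{i,k}^2]=\sigma_{i,e}^2<\infty$.
\end{assumption}

\begin{assumption}[Microstructure Noise]
  \label{as:noise}
  For $i=1,2$, $n^{-1/2}S_i^\eta(n\cdot)\Rightarrow0$.
\end{assumption}

For the estimation of $\theta$, the last assumption is strengthened.

\begin{assumption}[Weak Fractional Cointegration]
  \label{as:weak}
  The four shock sequences are mutually independent. For some $H\in(0,1/2)$ and
  $c_1,c_2\ge0$ with $c_1+c_2>0$,
  \[
  n^{-H}S_i^\eta(n\cdot)\Rightarrow c_iB_H^{(i)} \; , \qquad i=1,2 \; ,
  \]
  where $B_H^{(i)}$ is a standard fractional Brownian motion with Hurst
  index~$H$.
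\end{assumption}

Assumptions~\ref{as:lln}--\ref{as:noise} are Assumptions 2.2--2.4 of AHS, and
Assumption~\ref{as:weak} combines their Assumptions 2.5 and 2.6. AHS also assume
that $t_{i,k}/k\plim1/\lambda_i$. We do not use this. It is in any case a
consequence of Assumption~\ref{as:lln}, since $t_{i,k}\le ck$ if and only if
$N_i(ck)\ge k$.

\section{Main results}
\label{sec:main}

\subsection{Long-run behavior of the log prices}
\label{sec:longrun}

Over long horizons the two log prices follow a single Brownian trend, whatever
the dependence between the trading times and the shocks. This is Theorem~3.1 of
AHS.

\begin{theorem}
  \label{theo:fclt}
  If Assumptions~\ref{as:lln}, \ref{as:efficient} and~\ref{as:noise} hold, then
  \[
  n^{-1/2}(y_1(n\cdot),y_2(n\cdot))\Rightarrow(\theta W,W) \; , \qquad
  W=\theta^{-1}\sigma_{1,e}\sqrt{\lambda_1}\,B_1+\sigma_{2,e}\sqrt{\lambda_2}\,B_2 \; ,
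  \]
  for independent standard Brownian motions $B_1$ and $B_2$.
\end{theorem}

\subsection{OLS estimation under weak fractional cointegration}
\label{sec:ols}

From observations at times $1,\dots,n$, the parameter $\theta$ is estimated by
\[
\ols=\frac{\sum_{j=1}^ny_1(j)y_2(j)}{\sum_{j=1}^ny_2^2(j)} \; .
\]
Define $\Sigma_e,\Sigma_\eta\ge0$ by
\[
\Sigma_e^2=\theta^{-2}\lambda_1\sigma_{1,e}^2+\lambda_2\sigma_{2,e}^2 \; , \qquad
\Sigma_\eta^2=c_1^2\lambda_1^{2H}+\theta^2c_2^2\lambda_2^{2H} \; .
\]
As is implicit in AHS, we take $\Sigma_e>0$, so that the limit below is defined.

\begin{theorem}
  \label{theo:ols}
  Suppose that Assumptions~\ref{as:lln}, \ref{as:efficient} and~\ref{as:weak}
  hold, that $(N_1,N_2)$ is independent of the efficient shocks, and that
  \begin{align}
    \label{eq:recurrence}
    \sup_{s\ge0}\esp[A_i(s)]<\infty \; , \qquad i=1,2 \; .
  \end{align}
  Then
  \[
  n^{1/2-H}(\ols-\theta)\Rightarrow\frac{\Sigma_\eta}{\Sigma_e}\,
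  \frac{\int_0^1B(t)B_H(t)\,\mathrm dt}{\int_0^1B^2(t)\,\mathrm dt} \; ,
  \]
  where the standard Brownian motion $B$ and the standard fractional Brownian
  motion $B_H$ are independent.
\end{theorem}

This is Theorem~3.2 of AHS without their hypothesis that $N_1$ and $N_2$ are
mutually independent. It thus covers assets whose trading activity rises and
falls together. The remaining independence hypothesis on the counting processes
enters the proof in a single line, and it can also be removed.

\begin{theorem}
  \label{theo:endogenous}
  Theorem~\ref{theo:ols} remains true without the assumption that $(N_1,N_2)$ is
  independent of the efficient shocks.
\end{theorem}

\section{Proofs}
\label{sec:proofs}

We use Donsker's theorem, the continuous mapping theorem and the following
tightness property \citep[Proposition~VI.3.26]{JS}. If $X_n\Rightarrow X$ and
$X$ has continuous paths, then for all $T,\epsilon>0$ we have
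$\sup_{t\le T}|X_n(t)|=O_P(1)$ and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\,
\pr\Big(\sup_{s,t\le T,\ |s-t|\le\delta}|X_n(s)-X_n(t)|>\epsilon\Big)=0 \; .
\]
Applied on $[0,cT+1]$, this shows that for any constant $c>0$ and any random
functions $\varphi_n\ge0$, which may depend on $X_n$,
\begin{align}
  \label{eq:replace}
  \sup_{t\le T}|\varphi_n(t)-ct|\plim0\quad\text{implies}\quad
  \sup_{t\le T}|X_n(\varphi_n(t))-X_n(ct)|\plim0 \; .
\end{align}

\subsection{Proof of Theorem~\ref{theo:fclt}}

Fix $T>0$ and let $\delta_n=\max_i\sup_{t\le nT}|N_i(t)/\lambda_i-t|$. For any
integer $K\ge1$, monotonicity of $N_i$ and Assumption~\ref{as:lln} give
\[
\delta_n\le\frac{nT}K+\max_{i}\max_{0\le k\le K}
\Big|\frac{N_i(knT/K)}{\lambda_i}-\frac{knT}K\Big|=\frac{nT}K+o_P(n) \; ,
\]
so $\delta_n=o_P(n)$. Let $t\le nT$ and $i,j\in\{1,2\}$. By~\eqref{eq:last}, both
$t$ and $L_j(t)$ lie within $\delta_n$ of $N_j(t)/\lambda_j$. Hence
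\begin{align}
  \label{eq:triangle}
  |N_i(L_j(t))/\lambda_i-t|\le\delta_n+|L_j(t)-t|\le3\delta_n \; .
\end{align}
By Donsker's theorem and Assumption~\ref{as:noise}, \eqref{eq:replace} applies to
$n^{-1/2}S_i^e(n\cdot)$ and $n^{-1/2}S_i^\eta(n\cdot)$. We may therefore replace
every argument of $S_i^e$ and $S_i^\eta$ in~\eqref{eq:model} by $\lambda_it$, at
a uniform cost of $o_P(n^{1/2})$. The noise terms are then themselves
$o_P(n^{1/2})$. Thus, uniformly in $t\in[0,T]$,
\begin{align}
  \label{eq:trend}
  n^{-1/2}(y_1(nt),y_2(nt))=(\theta W_n(t),W_n(t))+o_P(1) \; ,
\end{align}
where $W_n(t)=n^{-1/2}\{\theta^{-1}S_1^e(\lambda_1nt)+S_2^e(\lambda_2nt)\}$. The
two random walks are independent, so $W_n\Rightarrow W$ by Donsker's theorem.
\qed

\subsection{Proof of Theorem~\ref{theo:ols}}

By~\eqref{eq:model}, the cointegrating error is
\begin{align}
  \label{eq:error}
  y_1-\theta y_2=u+r_1-\theta r_2 \; ,
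\end{align}
where $u(t)=S_1^\eta(N_1(t))-\theta S_2^\eta(N_2(t))$ and
\[
r_1(t)=\sum_{N_1(L_2(t))<k\le N_1(t)}e_{1,k} \; , \qquad
r_2(t)=\sum_{N_2(L_1(t))<k\le N_2(t)}e_{2,k} \; .
\]
Split $\{1,\dots,n\}$ into the maximal blocks $I$ on which $N_2$ is constant. Let
$J_I$ be the set of indices $k$ in the sum $r_1(\max I)$, and let $|\cdot|$
denote cardinality. The next lemma holds for every realization of the trading
times.

\begin{lemma}
  \label{lem:blocks}
  {\rm(a)} For $j\in I$, the indices in $r_1(j)$ form a subinterval of $J_I$. The
  sets $J_I$ are disjoint subsets of $\{1,\dots,N_1(n)\}$.

  {\rm(b)} $\sum_I|I|^2\le n+2\sum_{j=1}^nA_2(j)$.
\end{lemma}

\begin{proof}
  (a) The first claim holds because $L_2$ is constant on $I$. If $j'$ lies in a
  later block than $j$, then Asset~2 trades in $(j,j']$. So $L_2(j')>j$, and all
  indices in $r_1(j')$ exceed $N_1(j)$.

  (b) At most $A_2(j)$ integers follow $j$ in its block. Hence there are at most
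  $\sum_{j=1}^nA_2(j)$ pairs $j<j'$ that share a block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ols}]
  Given $(N_1,N_2)$, for $j\in I$ the variable $r_1(j)$ is centered and has
  variance at most $\sigma_{1,e}^2|J_I|$. Therefore
  \[
  \esp\Big[\sum_{j=1}^n|r_1(j)|\Bigm|N_1,N_2\Big]
  \le\sigma_{1,e}\sum_I|I|\,|J_I|^{1/2}
  \le\frac{\sigma_{1,e}}2\sum_I\big(|I|^2+|J_I|\big)=O_P(n) \; ,
  \]
  by Lemma~\ref{lem:blocks}, \eqref{eq:recurrence} and Assumption~\ref{as:lln}.
  The conditional Markov inequality gives $\sum_{j=1}^n|r_1(j)|=O_P(n)$, and the
  same holds for $r_2$ by symmetry. Since $H>0$,
  \begin{align}
    \label{eq:remainder}
    \sum_{j=1}^n|r_i(j)|=o_P(n^{1+H}) \; , \qquad i=1,2 \; .
  \end{align}

  Next, let
  $Z_n(t)=n^{-H}\{S_1^\eta(\lambda_1nt)-\theta S_2^\eta(\lambda_2nt)\}$. Since
  $\delta_n=o_P(n)$, Assumption~\ref{as:weak} and~\eqref{eq:replace} give
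  $n^{-H}u(nt)=Z_n(t)+o_P(1)$ uniformly on $[0,1]$. The process $W_n$ involves
  only the efficient shocks and $Z_n$ only the microstructure shocks, so they
  are independent. By self-similarity of the Gaussian limits,
  $(W_n,Z_n)\Rightarrow(\Sigma_eB,\Sigma_\eta B_H)$.

  Assumption~\ref{as:weak} implies Assumption~\ref{as:noise},
  so~\eqref{eq:trend} holds, and in particular
  $\max_{j\le n}|y_2(j)|=O_P(n^{1/2})$. With~\eqref{eq:error}
  and~\eqref{eq:remainder}, we obtain
  \[
  n^{1/2-H}(\ols-\theta)
  =\frac{n^{-3/2-H}\sum_{j=1}^ny_2(j)u(j)+o_P(1)}{n^{-2}\sum_{j=1}^ny_2^2(j)}
  =\frac{\int_0^1W_n(t)Z_n(t)\,\mathrm dt+o_P(1)}{\int_0^1W_n^2(t)\,\mathrm dt+o_P(1)} \; .
  \]
  Here the sums become integrals by~\eqref{eq:replace} with
  $\varphi_n(t)=\lceil nt\rceil/n$. Since $\int_0^1B^2(t)\,\mathrm dt>0$ almost
  surely, the continuous mapping theorem gives the result.
\end{proof}

\subsection{An additional lemma and the proof of Theorem~\ref{theo:endogenous}}

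Both theorems of AHS are now proved. For the extension we need a bound on the
shocks that is uniform over all choices of the intervals $J_I$. We include its
proof, which is the dyadic argument used by \citet{LL}. Write
$e(J)=\sum_{k\in J}e_{1,k}$.

\begin{lemma}
  \label{lem:dyadic}
  Let $V_p$ be the maximum of $\sum_Je(J)^2$ over all families of disjoint
  intervals $J\subset\{1,\dots,2^p\}$. Under Assumption~\ref{as:efficient},
  $\esp[V_p]\le2(p+1)^22^p\sigma_{1,e}^2$.
\end{lemma}

\begin{proof}
  Consider the dyadic intervals $Q=\{a2^\ell+1,\dots,(a+1)2^\ell\}$, for integers
  $0\le\ell\le p$ and $0\le a<2^{p-\ell}$. An interval $J$ is the disjoint union
  of its maximal dyadic subintervals. At most two of these have the same length,
  since among three the parent of the middle one would lie in $J$. By the
  Cauchy--Schwarz inequality, $e(J)^2$ is at most $2(p+1)$ times the sum of
  $e(Q)^2$ over these subintervals. Disjoint intervals use different $Q$, so
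  $V_p\le2(p+1)\sum_Qe(Q)^2$. Each of the $p+1$ lengths contributes
  $2^p\sigma_{1,e}^2$ to the expectation of the last sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:endogenous}]
  Independence of $(N_1,N_2)$ and the efficient shocks was used only to
  prove~\eqref{eq:remainder}. Let $p$ be the least nonnegative integer with
  $2^p\ge2\lambda_1n$. With probability tending to one, $N_1(n)\le2^p$. On this
  event, Lemma~\ref{lem:blocks}(a) gives
  \[
  2\sum_{j=1}^n|r_1(j)|\le\sum_I\Big(|I|^2+\max_{j\in I}r_1^2(j)\Big)
  \le\sum_I|I|^2+V_p \; .
  \]
  By Lemma~\ref{lem:blocks}(b), \eqref{eq:recurrence} and
  Lemma~\ref{lem:dyadic}, the right-hand side is $O_P(n\log^2n)$, hence
  $o_P(n^{1+H})$. The same argument applies to $r_2$, so~\eqref{eq:remainder}
  holds.
\end{proof}

\end{document}
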